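# The full monodromy group of generalised Kummer manifolds, and effective monodromy for all irreducible symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mongardi and Markman computed the monodromy group of a generalised Kummer $2n$-fold on $H^2$. Markman described the monodromy group on the whole cohomology up to an extension class, which he left open. We compute this class: it vanishes for even $n$, and is an explicit class of order two for odd $n$. We then treat irreducible symplectic manifolds of arbitrary deformation type. We construct explicit monodromy operators from any Lagrangian fibration. Using the recent theorems on the existence and bases of such fibrations, we deduce an explicit bound for the index of the monodromy group whenever $b_2\ge5$.

## 1. Introduction

Let $X$ be an irreducible holomorphic symplectic (IHS) manifold of dimension $2n$, and let $\Lambda=H^2(X,\mathbb Z)$ with its Beauville–Bogomolov form. Write $\mathrm{Mon}(X)\subset GL(H^*(X,\mathbb Z))$ for the monodromy group and $\mathrm{Mon}^2(X)$ for its image in $O(\Lambda)$. Let $\mathcal W(\Lambda)$ be the group of orientation preserving isometries acting as $\pm1$ on $\Lambda^\vee/\Lambda$.

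### 1.1. Known results

Let $X=K_n(A)$ be the generalised Kummer variety of an abelian surface $A$, with $n\ge2$, and put $N=n+1$. Then $\Lambda=H^2(A,\mathbb Z)\oplus\mathbb Z\delta$ with $(\delta,\delta)=-2N$. The main theorem of Mongardi [Mo], which completes work of Markman [M1], is
$$\mathrm{Mon}^2(X)=\{g\in\mathcal W(\Lambda): g\text{ acts on }\Lambda^\vee/\Lambda\text{ as }\det g\}.$$
On the whole cohomology, Markman [M1, §1.1] obtained an exact sequence
$$1\to T\to \mathrm{Mon}(X)\to G\to1.\tag{1}$$
Here $T=A[N]$ acts by translations. The group $G$ is the stabiliser of a Mukai vector in an integral Clifford group, and is a double cover of $\mathrm{Mon}^2(X)$. Markman notes that the extension class of (1) "is yet to be determined". To my knowledge this has remained open.

For the other known deformation types, $\mathrm{Mon}^2$ is $\mathcal W(\Lambda)$ for $K3^{[n]}$ (see [M2]), and $O^+(\Lambda)$ for OG6 [MR] and OG10 [On]. The last result corrects the assertion about OG10 in [Mo]. Singular moduli spaces of sheaves are treated in [OPR] and [Bu]. All these computations use explicit models. For an arbitrary IHS manifold, $\mathrm{Mon}^2$ is known to have finite index in $O(\Lambda)$ (Sullivan, Verbitsky; see [BL, Theorem 8.2]), but I know of no explicit bound.

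### 1.2. The full Kummer monodromy group

Put $V=A[2]\cong\mathbb F_2^4$. Let $Q$ be the space of quadratic forms on $V^*$, and let $\mathrm{Alt}=\mathrm{Hom}(\wedge^2V^*,\mathbb F_2)$. Taking the polar form is a surjection $Q\to\mathrm{Alt}$ whose kernel is the space $V$ of linear forms. So we have an extension of finite groups
$$1\to V\to Q\rtimes GL(V)\to\mathrm{Alt}\rtimes GL(V)\to1.\tag{2}$$
We have $\Lambda/2\Lambda=\wedge^2V^*\oplus\mathbb F_2\delta$. Embed $\mathrm{Alt}\rtimes GL(V)$ in $GL(\Lambda/2\Lambda)$ as follows: $\delta$ is fixed, $GL(V)$ acts naturally, and $\beta\in\mathrm{Alt}$ sends $x\in\wedge^2V^*$ to $x+\beta(x)\delta$.

**Theorem A.** *Let $X=K_n(A)$ with $n\ge2$.*

1. *If $n$ is even, then $\mathrm{Mon}(X)\cong T\rtimes G$.*
2. *If $n$ is odd, then $G$ acts on $\Lambda/2\Lambda$ through $\mathrm{Alt}\rtimes GL(V)$. The extension (1) is obtained from (2) by pulling back along this action and pushing out along $V\subset T$.*
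3. *If $n$ is odd, the class of (1) in $H^2(G,T)$ has order exactly two.*

Part 1 is elementary; the substance lies in parts 2 and 3. By deformation invariance, the theorem applies to every manifold of Kummer type.

### 1.3. Arbitrary deformation types

For $x,y\in\Lambda_{\mathbb Q}$ let $Y(x,y)$ be the endomorphism $z\mapsto(z,x)y-(z,y)x$. For $\ell$ isotropic and $a\perp\ell$, the Eichler transvection is
$$E(\ell,a)=\exp Y(\ell,a):\ z\mapsto z+(z,\ell)a-(z,a)\ell-\tfrac12(a,a)(z,\ell)\ell .$$
It is additive in $a$. Write $(\ell,\Lambda)=\mathrm{div}(\ell)\mathbb Z$. Normalise the Fujiki constant by $\int_X x^{2n}=(2n-1)!!\,c_X\,(x,x)^n$.

**Theorem B.** *Let $\pi:X\to B$ be a Lagrangian fibration of an IHS manifold over a normal projective base. Let $\ell$ be the primitive class on the ray of the pull-back of an ample class. Choose $h\in\Lambda$ with $(h,\ell)=d=\mathrm{div}(\ell)$, and let $d_1|\cdots|d_n$ be the type of the polarisation that $h$ induces on a smooth fibre. Then*
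$$E\big(\ell,\tfrac{d_n}{d}\,a\big)\in\mathrm{Mon}^2(X)\qquad\text{for all }a\in\ell^\perp\cap\Lambda .$$

**Theorem C.** *Let $X$ be any IHS manifold of dimension $2n$ with $b=b_2(X)\ge5$. Let $D$ be the exponent of $\Lambda^\vee/\Lambda$.*

1. *For every primitive isotropic $\ell\in\Lambda$ and every $a\in\ell^\perp\cap\Lambda$, we have $E(\ell,c_X\,\mathrm{div}(\ell)^{n-1}a)\in\mathrm{Mon}^2(X)$.*
2. *The number $R=c_X(2D)^{n+21}$ is an integer. If $g\in O(\Lambda)$ and $g\equiv1\pmod R$, then $g^2\in\mathrm{Mon}^2(X)$. Moreover*
$$[O(\Lambda):\mathrm{Mon}^2(X)]\le R^{\,b^2+1}.$$
3. *If $c_X=1$ and $\Lambda$ contains $U^{\oplus3}$, where $U$ is the hyperbolic plane, then $\mathrm{Mon}^2(X)\supseteq\mathcal W(\Lambda)$.*

By the Torelli theorem [M2, Theorem 1.3], part 2 shows that at most $R^{b^2+1}$ bimeromorphism classes of deformations of $X$ share a given Hodge lattice $H^2$. I have not optimised $R$, and part 1 is not sharp for Kummer type. Part 3 is sharp: equality holds for $K3^{[n]}$ and OG10.

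Theorem C uses results from 2026 preprints: the SYZ conjecture, the projective-space base theorem, and the primitivity of $\pi^*\mathcal O(1)$. They are stated in §4.1. Theorems A and B do not depend on them.

## 2. Proof of Theorem A

Let $\iota$ be the involution of $X$ induced by $-1_A$, and let $t_a$ be the translation by $a\in T$. The group of automorphisms acting trivially on $H^2$ is $\mathrm{Aut}_0=T\rtimes\langle\iota\rangle$ [BNS]. It forms a local system in families [HT, Theorem 2.1] and acts faithfully on $H^*(X)$ [Og]. It is the kernel of $\mathrm{Mon}(X)\to\mathrm{Mon}^2(X)$ [M1]. Let $C$ be the centraliser of $\iota$ in $\mathrm{Mon}(X)$.

The group $\mathrm{Mon}(X)$ acts by conjugation on the coset $T\iota$, and $t_a\iota t_a^{-1}=t_{2a}\iota$. If $N$ is odd, $T$ acts simply transitively on this coset, so $C$ is a complement to $T$. This proves part 1.

From now on $N=2m$ with $m\ge2$. We compute $C$ through its action on one component of the fixed locus of $\iota$. That component was described in [KMO], and was used for $n=3$ by Floccari [Fl].

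### 2.1. Monodromy of fixed loci

**Lemma 2.1.** *Each $g\in\mathrm{Mon}(X)$ determines parallel transport operators $H^*(X^j,\mathbb Z)\to H^*(X^{gjg^{-1}},\mathbb Z)$ between the fixed loci of the elements $j\in\mathrm{Aut}_0$. They are compatible with composition and with restriction from $X$. For $g\in\mathrm{Aut}_0$ they are the natural maps.*

*Proof.* After gluing bases at a point, $g$ is the monodromy of one loop in one family. For $g\in\mathrm{Aut}_0$ we can use an isotrivial family. By faithfulness, transport along the loop takes $j$ to $gjg^{-1}$. Fixed loci of automorphisms of finite order form smooth proper families, so the loop gives the required operators.

It remains to see that a loop with $g=1$ gives the identity. Passing to a covering of the base, we may assume that the family is marked. By [M3, Theorem 1.1], it is the twist by an $\mathrm{Aut}_0$-torsor of a family pulled back from a component of the marked moduli space. Every local system on that component is trivial [M3, Lemma 2.1]. So the loop acts on $\bigoplus_jH^*(X^j)$ as a single element of $\mathrm{Aut}_0$, namely the monodromy of the torsor. This element acts trivially on $H^*(X)$, so it is the identity. ∎

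**Lemma 2.2.** *The fixed locus of $t_a\iota$ has a component of dimension $N$ if and only if $a\in2T$. In that case this component is unique.*

*Proof.* A component $Z$ of the fixed locus is a symplectic submanifold. By Mumford's theorem on $0$-cycles [Mu], its symplectic form is generically pulled back from its image in $\mathrm{Sym}^NA$. So $Z$ has the same dimension as this image.

An invariant cycle is the sum of $\sum_{i=1}^k([x_i]+[a-x_i])$ and a cycle supported at the sixteen fixed points, with $k\le m$. Hence $\dim Z=2m$ exactly when the image of $Z$ is the whole family of cycles with $k=m$. These cycles have sum $ma$, which vanishes exactly when $a\in2T$. A general one is reduced, so it has a single preimage in the Hilbert scheme. This gives both existence and uniqueness. ∎

By the two lemmas, the conjugacy class of $\iota$ in $\mathrm{Mon}(X)$ is its $T$-conjugacy class. Therefore
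$$\mathrm{Mon}(X)=T\cdot C,\qquad T\cap C=V.\tag{3}$$

Let $W$ be the $N$-dimensional component of $X^\iota$. Let $S$ be the Kummer K3 surface of $A$, with quotient map $p:A\dashrightarrow S$ and exceptional curves $E_a$, $a\in V$. Taking preimages under $p$ gives a $V$-equivariant birational map $S^{[m]}\dashrightarrow W$. Thus $W$ is an IHS manifold, and
$$L:=H^2(W,\mathbb Z)=H^2(S,\mathbb Z)\oplus\mathbb Z\xi,$$
where $2\xi$ is the divisor of non-reduced subschemes. Lemma 2.1 gives a homomorphism $\rho:C\to O(L)$ with $\rho(\iota)=1$. The restriction $r:\Lambda\to L$ is $C$-equivariant.

For $\chi\in V^*$ put
$$u_\chi=\tfrac12\sum_{a\in V}(-1)^{\chi(a)}E_a .$$
These vectors are orthogonal of square $-8$, and $t_au_\chi=(-1)^{\chi(a)}u_\chi$. We have
$$r(x)=p_*x\quad(x\in H^2(A,\mathbb Z)),\qquad r(\delta)=u_0+2\xi .\tag{4}$$
The first formula follows by pulling back along $\mathrm{Sym}^m(A/\pm1)\to\mathrm{Sym}^NA$.

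For the second, pull back the divisor $2\delta$ of non-reduced subschemes. Near a double point, $A^{[2]}$ is locally the product of $A$ and the resolution of an $A_1$ singularity, and $S$ is locally the second factor. So each $E_a$ occurs with multiplicity one. A double point on $S\setminus\bigcup E_a$ lifts to two double points of $A$, so $2\xi$ occurs with multiplicity two. Thus $r(2\delta)=\sum E_a+4\xi$.

Put $H=H_1(A,\mathbb Z)$. Every $h\in SL(H)$ is the monodromy of a family of complex tori with origin. The associated Kummer family gives an element $\tilde h\in C$. It acts naturally on $T$ and on $H^2(A,\mathbb Z)$, fixes $\delta$, and satisfies $\rho(\tilde h)E_a=E_{ha}$.

### 2.2. The lattice computation

We use the classical description of the Kummer lattice [Ni]. It says that $H^2(S,\mathbb Z)$ consists of the vectors
$$\tfrac12\Big(p_*x+\sum_ac(a)E_a\Big),\qquad x\in H^2(A,\mathbb Z),\quad c:V\to\mathbb Z,\tag{5}$$
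such that $c\bmod2$ is a polynomial of degree at most $2$ with polar form $x\bmod 2\in\wedge^2V^*$.

Define the Fourier transform by $\hat c(\chi)=\frac14\sum_a(-1)^{\chi(a)}c(a)$. It is an involution, and
$$\tfrac12\sum_ac(a)E_a=\tfrac14\sum_\chi\hat c(\chi)u_\chi .$$

Let $\Omega\subset L$ be the orthogonal complement of the $V$-invariant sublattice. It is $C$-stable, and $\Omega_{\mathbb Q}=\bigoplus_{\chi\ne0}\mathbb Qu_\chi$. We identify a function $b:V^*\setminus0\to\mathbb Q$ with the vector $\frac14\sum b(\chi)u_\chi$. Indicator functions are written $\mathbf 1$.

**Lemma 2.3.** *$\Omega$ consists of the integer-valued $b$ such that $b\bmod2$ is linear and $\sum b\equiv0\pmod4$.*

*Proof.* Let $BW(V)$ be the Barnes–Wall lattice of functions $c:V\to\mathbb Z$ with $c\bmod 2$ affine and $\sum c\equiv0\pmod4$. It is generated by the indicators of affine hyperplanes and by the functions $2(\mathbf 1_a\pm\mathbf 1_{a'})$ with $a\neq a'$. Their transforms are $2(\mathbf 1_0\pm\mathbf 1_\chi)$ and $\chi\mapsto\frac12((-1)^{\chi(a)}\pm(-1)^{\chi(a')})$. These lie in $BW(V^*)$. By symmetry, the transform is a bijection $BW(V)\to BW(V^*)$.

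By (5), $\Omega$ corresponds to the $c\in BW(V)$ with $\sum c=0$. These correspond to the $b\in BW(V^*)$ with $b(0)=0$. ∎

For $\alpha\in GL(V)$ and a function $f$ with values in $\mathbb F_2$, put
$$P_\alpha u_\chi=u_{\chi\circ\alpha^{-1}},\qquad D_fu_\chi=(-1)^{f(\chi)}u_\chi .$$

**Lemma 2.4.** *Let $g\in C$ act on $V$ by conjugation as $\alpha$. There is a unique $f\in Q$ with $\rho(g)|_\Omega=\pm D_fP_\alpha$.*

*Proof.* The isometry $\rho(g)$ permutes the eigenlines of $V$ as $P_\alpha$ does. So $\rho(g)|_\Omega=D_fP_\alpha$ for some function $f$ on $V^*\setminus0$, and $D_f$ preserves $\Omega$.

For $a\ne0$, the indicator of the hyperplane $\{\chi:\chi(a)=1\}$ lies in $\Omega$. Applying $D_f$ and Lemma 2.3, we see that $f$ has even weight on this hyperplane. Define $f(0)$ so that the total weight of $f$ is even. Then $f$ is orthogonal to all affine functions on $V^*\cong\mathbb F_2^4$. By Reed–Muller duality it has degree at most $2$. Hence $f-f(0)\in Q$.

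For uniqueness, note that elements of $Q$ have even weight. So none equals $1$ at all fifteen non-zero points. ∎

We obtain a homomorphism
$$\Theta:C\to Q\rtimes GL(V),\qquad g\mapsto(f,\alpha).$$
It is the identity on $V$, and $\Theta(\iota)=1$.

**Lemma 2.5.** *The image of $\Theta(g)$ in $\mathrm{Alt}\rtimes GL(V)$ is the action of $g$ on $\Lambda/2\Lambda$.*

*Proof.* Let $\lambda=x+j\delta\in\Lambda$. Choose $c$ as in (5) with $\sum c=8j$. This is possible because polynomials of degree at most $2$ on $V$ have even weight. By (4),
$$\tfrac12r(\lambda)+\tfrac14\sum_{\chi\ne0}\hat c(\chi)u_\chi=\tfrac12\Big(p_*x+\sum c(a)E_a\Big)+j\xi\ \in L .$$
So there is a unique class $\varphi(\lambda)\in\Omega_{\mathbb Q}/\Omega$ with $\frac12r(\lambda)+\varphi(\lambda)\subset L$, and it is represented by $\hat c|_{V^*\setminus0}$. By uniqueness, $\varphi:\Lambda/2\Lambda\to\Omega_{\mathbb Q}/\Omega$ is a $C$-equivariant homomorphism.

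It is injective. Indeed, if $\frac12r(\lambda)\in L$, then (5) holds with $c$ the constant $j/2$. So $j$ is even and $x\equiv0\pmod2$.

We compute two values of $\varphi$.

* Taking $c=\mathbf 1_{\ker\chi}$ gives $\varphi(\delta)=[2\cdot\mathbf 1_\chi]$, for every $\chi\ne0$.
* Let $\chi_1,\chi_2,\chi_3$ be independent, and put $\Pi=\chi_3+\langle\chi_1,\chi_2\rangle$. Taking $c=(-1)^{\chi_3}\mathbf 1_{\ker\chi_1\cap\ker\chi_2}$ gives $\varphi(\chi_1\wedge\chi_2)=[\mathbf 1_\Pi]$.

The lemma holds for the elements $\tilde h$, and $SL(H)\to GL(V)$ is onto. So we may assume $\Theta(g)=(f,1)$. The image of $\varphi$ is $2$-torsion, so $g$ acts on it as $D_f$. Now $D_f$ fixes $\varphi(\delta)$, and
$$D_f[\mathbf 1_\Pi]=[\mathbf 1_\Pi]+\Big(\sum_{\chi\in\Pi}f(\chi)\Big)\varphi(\delta).$$
The sum is the value of the polar form of $f$ on $\chi_1\wedge\chi_2$. Since $\varphi$ is injective, the lemma follows. ∎

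By (3), the extension (1) is the push-out of $1\to V\to C\to G\to1$. By Lemma 2.5, $\Theta$ identifies the latter with the pull-back of (2). This proves part 2.

### 2.3. The extension does not split

The class of (1) comes from $H^2(G,V)$, so it is killed by $2$. Suppose that $s:G\to\mathrm{Mon}(X)$ is a splitting.

The image $z$ of $\iota$ in $G$ generates the kernel of $G\to\mathrm{Mon}^2(X)$, so it is central. Write $s(z)=t_a\iota$. For each $h\in SL(H)$, this element commutes with some $t_{a'}\tilde h$, so $ha\equiv a\pmod{2T}$. Hence $a\in2T$. After conjugating $s$ by a translation, $s(z)=\iota$. Then $s(G)\subset C$, and $\Theta\circ s$ descends to a homomorphism
$$\Psi:\mathrm{Mon}^2(X)\to Q\rtimes GL(V)$$
lifting the action on $\Lambda/2\Lambda$. We show that no such homomorphism exists. Note that if $\Psi(g)\in Q$ and $h\in SL(H)$, then $\Psi(hgh^{-1})=h\cdot\Psi(g)$.

Identify $H^2(A,\mathbb Z)$ with $\wedge^2H$ by Poincaré duality. For $u\in H$ we also write $u$ for its image in $V$.

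*Step 1.* Let $u,v$ be part of a basis of $H$. By the description of $\mathrm{Mon}^2(X)$ in §1.1, it contains $E(u\wedge v,\delta)$. As $N$ is even, this element acts modulo $2$ as the polar form of $uv\in Q$.

It commutes with $SL_2(\mathbb Z)\times SL_2(\mathbb Z)$, acting on $\langle u,v\rangle$ and on a complement. That group fixes $u^2+uv+v^2$ and fixes no non-zero vector of $V$. Therefore
$$\Psi(E(u\wedge v,\delta))=u^2+uv+v^2.\tag{6}$$

*Step 2.* Fix a basis $b_1,\dots,b_4$ of $H$. Let $\tau_{ij}$ be the elementary matrix $b_j\mapsto b_j+b_i$. Then $\Psi(\tau_{ij}^2)\in V$. For $k=2,3$ we have $\tau_{14}^2=[\tau_{1k}^2,\tau_{k4}]$, so
$$\Psi(\tau_{14}^2)\in(\tau_{k4}-1)V=\mathbb F_2b_k .$$
Since this holds for both values of $k$, we get $\Psi(\tau_{14}^2)=0$.

*Step 3.* Put $u=b_1$, $v=b_2$, $w=b_3$, $e=u\wedge v$ and $e'=u\wedge w$. One checks directly that $E(e,e')$ is the action of $\tau_{14}^{\pm1}$, and that
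$$[Y(e,\delta),Y(e',\delta)]=-2N\,Y(e,e').$$
The operator $Y(e,e')$ commutes with $Y(e,\delta)$ and $Y(e',\delta)$. Exponentiating gives
$$E(e,\delta)\,E(e',\delta)=E(e+e',\delta)\,E(e,e')^{-N}.$$
Apply $\Psi$. By (6), Step 2 and the evenness of $N$,
$$(u^2+uv+v^2)+(u^2+uw+w^2)=u^2+u(v+w)+(v+w)^2$$
in $Q$. This says $u^2=0$, which is false. Theorem A is proved. ∎

## 3. Proof of Theorem B

We use Tate–Shafarevich twists, as developed in [M5], [Ve], [AR] and [Ab]. For $K3^{[n]}$ type, Markman [M5] related Eichler transvections to such twists, with the monodromy group already known. Here the twists are used to produce the monodromy.

### 3.1. The twists

The fibration deforms along all small deformations on which $\ell$ stays of type $(1,1)$ [Mat]. This changes neither $\mathrm{Mon}^2$ nor the $d_i$. Let $\sigma$ denote the symplectic form and its class. Taking a very general such deformation, we may assume:

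$(*)$ *Every rational class orthogonal to $\sigma$ and $\ell$ is a multiple of $\ell$.*

Equivalently, $\ell^\perp$ is the smallest rational subspace whose complexification contains $\sigma$ and $\ell$. Both classes vanish on a smooth fibre $F$, so all of $\ell^\perp$ does. Hence $h|_F$ is a positive multiple of the restriction of a Kähler class, and it is indeed a polarisation.

Embed $B$ in a projective space with standard charts $U_i$, and put $X_i=\pi^{-1}(U_i)$. Let $\omega$ be the multiple of the Fubini–Study form with $[\pi^*\omega]=\ell$. Choose smooth $(1,0)$-forms $\beta_i$ on $U_i$ with $d\beta_i=\omega$. The forms $\beta_i-\beta_j$ are closed and holomorphic.

A local $(1,0)$-form $\beta$ on projective space defines a $(1,0)$ vector field $v_\beta$ by $\sigma(v_\beta,\cdot)=\pi^*\beta$. It is tangent to the fibres. Let $\phi_\beta$ be the time-one flow of $v_\beta+\bar v_\beta$. It acts on smooth fibres by translations, it is holomorphic if $\beta$ is, and $\phi_{\beta+\beta'}=\phi_\beta\phi_{\beta'}$. Cartan's formula gives
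$$\phi_\beta^*\sigma=\sigma+\pi^*d\beta .$$

For $t\in\mathbb C$, let $X^t$ be obtained by gluing $x\in X_j$ to $\phi_{t(\beta_i-\beta_j)}(x)\in X_i$. The $X^t$ form a holomorphic family, and the copies of $\sigma$ glue to a symplectic form $\sigma^t$. The maps $\phi_{t\beta_i}$ glue to a diffeomorphism $X\to X^t$. We use it to identify cohomology groups; this identification is parallel transport. Under it,
$$[\sigma^t]=\sigma+t\ell .$$
The twists $X^t$ lie in the identity component of the Tate–Shafarevich group, so they are all Kähler [Ab, Theorem A]. Hence they are IHS manifolds. They all satisfy $(*)$.

Replace $X$ by the twist on which $(\sigma,h)=0$. Then $h=c_1(\mathcal L)$ for a line bundle $\mathcal L$. The class $h+k\ell$ has positive square for large $k$, so $X$ is projective [Hu].

### 3.2. A bimeromorphic map

Let $B^\circ\subset B$ be a dense Zariski open set over which $\pi$ is smooth. Let $P\to B^\circ$ be the abelian scheme of fibrewise translations, and let $\theta:P\to\mathrm{Pic}^0$ be the polarisation defined by $\mathcal L$. Its kernel is killed by $d_n$. So there is a homomorphism $\psi:\mathrm{Pic}^0\to P$ with $\psi\theta=d_n$.

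Fix $a\in\ell^\perp\cap\Lambda$, and put $t=-(\sigma,a)/d$.

**Lemma 3.1.** *There is a bimeromorphic map $f:X\dashrightarrow X^{d_nt}$ over $B$ which, in each chart, is a translation on the fibres over $B^\circ$.*

*Proof.* We have $(\sigma+t\ell,h+a)=0$, so $h+a=c_1(\mathcal L')$ for a line bundle $\mathcal L'$ on $X^t$. Let $\mathcal L'_i$ be its restriction to the chart $X_i$, and put $\mathcal A_i=\mathcal L_i'\otimes\mathcal L^{-1}$. As $\phi_{t\beta_i}$ is isotopic to the identity, $c_1(\mathcal A_i)=a|_{X_i}$. This class vanishes on smooth fibres. So $s_i=\psi(\mathcal A_i)$ is a holomorphic section of $P$ over $U_i\cap B^\circ$.

Let $p_{ij}$ be the section of $P$ given by $\phi_{t(\beta_i-\beta_j)}$. The bundle $\mathcal L'_j$ is the pull-back of $\mathcal L'_i$ by this translation. Hence $\mathcal A_j\otimes\mathcal A_i^{-1}=\theta(p_{ij})$ on smooth fibres, and
$$s_j-s_i=d_n\,p_{ij}.$$
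The manifold $X^{d_nt}$ is glued by the translations $d_np_{ij}$. So the maps $x\mapsto x-s_i(\pi(x))$ glue to an isomorphism $f$ from $X$ to $X^{d_nt}$ over $B^\circ$.

It remains to show that $f$ is meromorphic. This can be checked in the chart $X_i$, locally over $B$. Fix an ample line bundle $\mathcal H$ on $X$. The coherent sheaf $\pi_*(\mathcal A_i\otimes\mathcal H)$ has positive rank. So over a small connected Stein open set $B'\subset B\cap U_i$, the bundle $\mathcal A_i\otimes\mathcal H$ has a non-zero section, with divisor $Z$. By Hironaka's flattening theorem, $y\mapsto[Z_y]$ is a meromorphic map from $B'$ to a projective component of the Hilbert scheme of $X$.

Consider the pairs $(Z',x)$, where $x$ lies in a fibre $F$ over $B^\circ$ and $Z'\subset F$ is a divisor homologous to $\mathcal H|_F$. They form a quasi-projective variety, on which
$$(Z',x)\mapsto x-\psi\big(\mathcal O_F(Z')\otimes\mathcal H^{-1}\big)$$
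is an algebraic map. Our $f$ is the composite of this map with $x\mapsto(Z_{\pi(x)},x)$, so it is meromorphic. The same argument with $\mathcal A_i^{-1}$ applies to $f^{-1}$. ∎

### 3.3. Its action on cohomology

Bimeromorphic maps of IHS manifolds induce parallel transport operators (Huybrechts; see [M2, Theorem 3.1]). So, with our identifications, $f^*\in\mathrm{Mon}^2(X)$. Clearly $f^*\ell=\ell$.

The form $f^*\sigma^{d_nt}$ is a multiple of $\sigma$. Since $f$ commutes with $\pi$ and preserves the fields $v_\beta$, contracting with $v_\beta$ shows that the multiple is $1$. Thus $f^*(\sigma+d_nt\ell)=\sigma$.

Put $E=E(\ell,\frac{d_n}{d}a)$. Then $E\sigma=\sigma+d_nt\ell$, so the rational isometry $f^*E$ fixes $\sigma$ and $\ell$. By $(*)$, it fixes $\ell^\perp$ pointwise. It therefore sends $h$ to $h+k\ell$ for some $k$, and comparing squares gives $k=0$. So $E=(f^*)^{-1}\in\mathrm{Mon}^2(X)$. ∎

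## 4. Proof of Theorem C

### 4.1. Part 1

We use the following three results on IHS manifolds.

* A non-trivial nef isotropic line bundle is semiample, and a power of it defines a Lagrangian fibration ([EM, Theorem 1.2] and, independently, [OA1]).
* The normal projective base of a projective Lagrangian fibration is $\mathbb P^n$ ([OA2]; for $n=2$, [HX]).
* For a Lagrangian fibration $\pi:X\to\mathbb P^n$, the class $\pi^*\mathcal O(1)$ is primitive ([KOS, Theorem 1.1 and Remark 3.5], and [KV]).

Let $\ell$ be primitive and isotropic, with $d=\mathrm{div}(\ell)$. By surjectivity of the period map [Hu], we may deform $X$ so that $NS(X)=\mathbb Z\ell$. The Kähler cone is then the positive cone [M2, Theorem 2.2], so $\ell$ is nef after a harmless change of sign. Hence $\ell$ defines a Lagrangian fibration. Its base is also the base of a projective twist, so it is $\mathbb P^n$. By primitivity, $\ell=\pi^*\mathcal O(1)$.

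A fibre now has class $\ell^n$. The Fujiki relation gives
$$d_1\cdots d_n=\frac1{n!}\int_Xh^n\ell^n=c_Xd^n .\tag{7}$$
So $c_Xd^{n-1}$ is an integer multiple of $d_n/d$, and part 1 follows from Theorem B.

### 4.2. Part 2

As $b\ge5$, the lattice $\Lambda$ has primitive isotropic vectors $\ell$. The class $\ell/\mathrm{div}(\ell)$ has order $\mathrm{div}(\ell)$ in $\Lambda^\vee/\Lambda$, so $\mathrm{div}(\ell)$ divides $D$. By (7), $\nu=c_XD^n$ is an integer, and hence so is $R$. By part 1,
$$E(\ell,\nu a)\in\mathrm{Mon}^2(X)\quad\text{for all isotropic }\ell\in\Lambda\text{ and all }a\in\ell^\perp\cap\Lambda.\tag{8}$$
Let $\mathfrak n$ be the $\mathbb Z$-span of the corresponding operators $Y(\ell,a)$. Let $\mathfrak g$ be the lattice of skew-adjoint endomorphisms of $\Lambda$.

**Lemma 4.1.** *We have $\kappa\mathfrak g\subset\mathfrak n$, where $\kappa=64D^{10}$.*

*Proof.* Choose a primitive isotropic $\ell$ and $h\in\Lambda$ with $(h,\ell)=D$. Then $\ell'=2Dh-(h,h)\ell$ is isotropic, and $k:=(\ell,\ell')=2D^2$. Put $M=\Lambda\cap\{\ell,\ell'\}^\perp$ and $\Lambda_0=\mathbb Z\ell+\mathbb Z\ell'+M$. Then $k\Lambda\subset\Lambda_0$, and $Y(\ell,M)$ and $Y(\ell',M)$ lie in $\mathfrak n$.

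For $x,y\in M$, the vector $2kx+2k\ell-(x,x)\ell'$ is isotropic and orthogonal to $ky-(x,y)\ell'$. Expanding the corresponding operator gives
$$2k^2Y(x,y)-2k(x,y)Y(\ell,\ell')\in\mathfrak n .$$
Exchange $x$ and $y$, then add and subtract. We find that $4k^2Y(x,y)$ and $4k(x,y)Y(\ell,\ell')$ lie in $\mathfrak n$.

Take $x\in M$ primitive and $y_0\in\Lambda^\vee$ with $(x,y_0)=1$. The $M$-component $y$ of $kDy_0\in\Lambda_0$ satisfies $(x,y)=kD$. Hence $4k^2D\,Y(\Lambda_0,\Lambda_0)\subset\mathfrak n$, and so $4k^4D\,Y(\Lambda,\Lambda)\subset\mathfrak n$.

Finally, $\mathfrak g\subset\Lambda^\vee\otimes\Lambda$. So $D\mathfrak g$ consists of skew tensors in $\Lambda\otimes\Lambda$, and lies in the span of $Y(\Lambda,\Lambda)$. Since $4k^4D^2=\kappa$, we are done. ∎

For a prime $p$, let $\Delta_p\subset\mathrm{Spin}(\Lambda\otimes\mathbb Q_p)$ be the closed subgroup generated by the unipotent lifts of the elements (8). It is compact. Put $\Lambda_p=\Lambda\otimes\mathbb Z_p$ and $j_p=\max(1,v_p(R))$.

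**Lemma 4.2.** *The image of $\Delta_p$ in $O(\Lambda_p)$ contains every $g\equiv1\pmod{p^{j_p}}$. If $p\nmid R$, then $\Delta_p=\mathrm{Spin}(\Lambda_p)$.*

*Proof.* Let $g\equiv1\pmod{p^j}$ with $j\ge j_p$. Then $\log g\in p^j\mathfrak g\otimes\mathbb Z_p$, and $g\equiv1+\log g\pmod{p^{j+1}}$. By Lemma 4.1,
$$\log g=\sum y_iY(\ell_i,a_i),\qquad y_i\in\kappa^{-1}p^j\mathbb Z_p .$$
The definition of $R$ gives $j\ge v_p(\kappa\nu)$ and $j\ge v_p(2\kappa^2)+1$. So $y_i\in\nu\mathbb Z_p$ and $y_iy_{i'}\in2p^{j+1}\mathbb Z_p$. Thus $\prod E(\ell_i,y_ia_i)$ lies in the image of $\Delta_p$ and is congruent to $g$ modulo $p^{j+1}$. Iterating and using compactness proves the first claim.

Suppose $p\nmid R$. Then $p$ is odd, $\Lambda_p$ is unimodular, and $\nu$ is a unit. Let $K$ be the kernel of reduction modulo $p$ on $\mathrm{Spin}(\Lambda_p)$. By the first claim, $K\subset\pm\Delta_p$. Every element of the pro-$p$ group $K$ is a square in $K$, so $K\subset\Delta_p$.

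Modulo $p$, the group $\Delta_p$ contains the unipotent radicals of the opposite parabolic subgroups defined by $\ell$ and $\ell'$. These generate $\mathrm{Spin}(\Lambda/p\Lambda)$. ∎

Let $\widetilde M\subset\mathrm{Spin}(\Lambda_{\mathbb Q})$ be the preimage of $\mathrm{Mon}^2(X)$. It is arithmetic, since $\mathrm{Mon}^2(X)$ has finite index. The form is isotropic over $\mathbb Q$, has dimension at least $5$, and has real Witt index at least $2$. So every arithmetic subgroup of its spin group is a congruence subgroup (Kneser, Raghunathan, Prasad–Raghunathan; see [PR]). Hence $\widetilde M$ contains every rational point of its closure in the finite adelic group.

That closure contains $\prod_p\Delta_p$. Indeed, for a unipotent generator $u$, the entries of $u^k$ are polynomials in $k$. So the closure contains $(u^{k_p})_p$ for every $(k_p)\in\prod\mathbb Z_p$, including the element equal to $u$ at one prime and $1$ at all others.

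Now let $g\in O(\Lambda)$ with $g\equiv1\pmod R$. Then $\det g=1$. Its spinor norm is a square at each $p\mid R$, by Lemma 4.2. It has even valuation at the other primes, because these are odd and $\Lambda_p$ is unimodular. So it is $\pm1$ modulo rational squares. Since $2\mid R$ and $-1$ is not a square in $\mathbb Q_2$, it is trivial. Thus $g$ lifts to $\mathrm{Spin}(\Lambda_{\mathbb Q})$.

Let $\Gamma$ be the group of all lifts of all such $g$. By Lemma 4.2, $\Gamma\subset\Delta_p$ for $p\nmid R$, and there is a homomorphism
$$\Gamma\to\prod_{p\mid R}(\pm\Delta_p)/\Delta_p .$$
Its kernel lies in $\prod_p\Delta_p$, hence in $\widetilde M$. The target is killed by $2$ and has order at most $R$. So $g^2\in\mathrm{Mon}^2(X)$. The principal congruence subgroup of level $R$ has index at most $R^{b^2}$ in $O(\Lambda)$, which gives the index bound.

### 4.3. Part 3

Write $\Lambda=U\oplus M$, where $U$ has an isotropic basis $\ell,h$ with $(\ell,h)=1$. By part 1, $E(\ell,a)h=h+a-\frac12(a,a)\ell$ is integral for all $a\in M$. So $\Lambda$ is even.

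For an even lattice containing $U^{\oplus3}$, the transvections $E(e,a)$ with $\mathrm{div}(e)=1$ generate the group of orientation preserving isometries of determinant $1$ acting trivially on $\Lambda^\vee/\Lambda$ [GHS, Proposition 3.4]. By part 1, this group lies in $\mathrm{Mon}^2(X)$. It therefore suffices to find two more monodromy operators: one acting as $-1$ on $\Lambda^\vee/\Lambda$, and a reflection in a class of square $-2$.

By §4.1 and §3.1, we may assume that $X$ is projective, $NS(X)=U$, $\ell=\pi^*\mathcal O_{\mathbb P^n}(1)$ and $h=c_1(\mathcal L)$. Then $\mathcal L$ is $\pi$-ample. By (7), it is a principal polarisation on smooth fibres.

*The first operator.* On the geometric generic fibre, exactly one map of the form $x\mapsto c-x$ preserves the isomorphism class of $\mathcal L$. Being unique, it descends to a birational involution $j$ of $X$ over $\mathbb P^n$.

The monodromy operator $j^*$ preserves $U$ and fixes $\ell$, so it fixes $h$. Since $j$ negates the fields $v_\beta$, we have $j^*\sigma=-\sigma$. Hence $j^*=-1$ on the transcendental lattice $M$, and so on $\Lambda^\vee/\Lambda$.

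*The reflection.* We first compute $\pi_*\mathcal L$, in the manner of [DHMV, §3]. The map $\pi$ is flat, and $R^i\pi_*\mathcal L=0$ for $i>0$ by relative Kodaira vanishing. So $\pi_*\mathcal L$ is a line bundle $\mathcal O(k_0)$. If $P_X$ is the Riemann–Roch polynomial of $X$, then
$$P_X(2k)=\chi(\mathcal L\otimes\pi^*\mathcal O(k))=\binom{k+k_0+n}{n}.$$
The coefficients of $P_X$ are positive [Ji]. So the root $k=-k_0-1$ is negative, that is, $k_0\ge0$. Now $P_X(0)=n+1$ forces $k_0=1$.

Thus $h-\ell$ is the class of an effective divisor $Z$, while $h-2\ell$ is not effective. Every prime divisor pairs non-negatively with the nef class $\ell$. A component of $Z$ orthogonal to $\ell$ would have class a positive multiple of $\ell$, which would make $h-2\ell$ effective. Since $(Z,\ell)=1$, the divisor $Z$ is therefore prime.

It has square $-2$. The reflection in a prime divisor of negative square is a monodromy operator [M4, Theorem 1.1]. This completes the proof. ∎
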